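\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}^1}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spt}{spt}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem*{mainlemma}{Main Lemma}

\begin{document}
\title[Singular integrals with one zero line]{Singular integrals with one zero line\\ characterize uniform rectifiability}
\author{Claude}
\date{Autonomous unpublished manuscript}

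\begin{abstract}
Let $K$ be a real odd kernel in the plane, homogeneous of degree $-1$ and real analytic off the origin. We prove that if $K$ vanishes on only one line through the origin, then an Ahlfors-David regular measure is uniformly rectifiable exactly when the singular integral with kernel $K$ is $L^2$-bounded. Nothing is assumed about the permutations of $K$, and the theorem extends to non-homogeneous kernels. If $K$ has a second zero line, then its product with a suitable positive function is bounded on a purely unrectifiable regular set. Thus we determine all the sign patterns of a kernel which force a positive answer to the David-Semmes problem. In particular, the answer is positive for $(\Re z)^3/|z|^4+t\Re z/|z|^2$ whenever $t<-1$, and this endpoint is sharp.
\end{abstract}

\maketitle

\section{Introduction}

Let us first fix the terminology. All measures are positive Radon measures on the complex plane, and we write $z=x+iy$. A set is \textit{rectifiable} if countably many Lipschitz graphs cover $\HH$-almost all of it, and \textit{purely unrectifiable} if no Lipschitz graph covers a part of it of positive length. A measure $\mu$ is \textit{Ahlfors-David regular} (\textit{AD-regular}) if $\mu(B(z,r))$ is comparable to $r$ for $z\in\spt\mu$ and $0<r\le\diam(\spt\mu)$. If, in addition, its support lies on an AD-regular curve, then $\mu$ is \textit{uniformly rectifiable}.

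For a real odd Calder\'on-Zygmund kernel $K$ put
$$
T_{K,\ve}f(z):=\int_{|z-w|>\ve}K(z-w)f(w)\,d\mu(w).
$$
The operator $T_K$ is called \textit{$L^2(\mu)$-bounded} if $\sup_{\ve>0}\|T_{K,\ve}\|_{L^2(\mu)\to L^2(\mu)}<\infty$. David \cite{David} proved that smooth odd kernels give bounded operators on uniformly rectifiable measures. David and Semmes \cite{DS1} showed that the boundedness of \textit{all} these operators implies uniform rectifiability. Their problem is whether one operator is enough. We say that $K$ \textit{characterizes uniform rectifiability} if, for every AD-regular $\mu$, the operator $T_K$ is $L^2(\mu)$-bounded if and only if $\mu$ is uniformly rectifiable.

The first such kernel was the real part of the Cauchy kernel, found by Mattila, Melnikov and Verdera. Further examples are due to Chousionis, Mateu, Prat and Tolsa.

\begin{theoremA}[\cite{MMV} for $n=1$, \cite{CMPT} for $n\ge2$]\label{thA}
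Each of the kernels
$$
\kappa_n(z):=\frac{(\Re z)^{2n-1}}{|z|^{2n}},\qquad n\in\mathbb N,
$$
characterizes uniform rectifiability.
\end{theoremA}

The proofs use the \textit{curvature method}, which requires the \textit{permutations}
$$
K(z_1-z_2)K(z_1-z_3)+K(z_2-z_1)K(z_2-z_3)+K(z_3-z_1)K(z_3-z_2)
$$
to be non-negative. Chunaev \cite{Ch} applied it to the combinations
\begin{equation}\label{Kt}
K_t:=\kappa_N+t\,\kappa_n,\qquad n<N,
\end{equation}
for certain $t\in\R$. For $k_t:=\kappa_2+t\kappa_1$ the permutations change sign precisely when $-2<t<0$. Chunaev, Mateu and Tolsa entered this interval from both ends, by treating $k_t$ as a perturbation of a kernel from Theorem~\ref{thA}.

\begin{theoremA}[\cite{Ch,CMT1,CMT2}]\label{thB}
There is $t_0>0$ such that $k_t$ characterizes uniform rectifiability for $t<-\sqrt2$ and for $t>-t_0$.
\end{theoremA}

It is conjectured in \cite[Remark 1]{CMT1} that the kernels (\ref{Kt}) have the same property when $|t|>\sqrt{N/n}$. Some restriction on $t$ is needed. By Huovinen \cite{H}, the operator $T_{k_{-1}}$ can be bounded on a purely unrectifiable set, even a regular one. Jaye and Nazarov \cite{JN} gave a non-regular example for $k_{-3/4}$.

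Behind these results is the question, raised in \cite{CMPT}, of which homogeneous kernels detect rectifiability. As noted there, even a candidate for the class of such kernels was lacking; see \cite{CLZ} for a recent account. There are proofs which avoid curvature for the Cauchy kernel \cite{JN2} and for the Riesz kernels, in codimension one \cite{NTV} and in the remaining codimensions \cite{OAI}. They concern vector kernels, which provide enough equations to determine both the shape and the density of a nearly flat measure. A real kernel provides only one equation.

In this paper we show that, for regular measures, it is enough to look at the sign of the kernel. Call a line through the origin on which $K$ vanishes a \textit{zero line}. A continuous odd homogeneous real kernel has at least one. We prove that having only one is sufficient, and that no other sign pattern is.

\section{Main results}

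We call a kernel \textit{admissible} if $K=a\,\kappa_n$ for some $n\in\mathbb N$, where $a\in C^2(\C\setminus\{0\})$ is an even function such that
\begin{equation}\label{adm}
C_K^{-1}\le a(z)\le C_K,\qquad |\nabla^ja(z)|\le C_K|z|^{-j},\qquad j=1,2.
\end{equation}
The function $a$ need not be homogeneous or close to a constant.

\begin{theorem}\label{th1}
Every admissible kernel characterizes uniform rectifiability. In particular, so does every odd kernel which is smooth off the origin, is homogeneous of degree $-1$, has exactly one zero line and vanishes on it to finite order.
\end{theorem}

The second sentence follows from the first, since such a kernel is admissible after a rotation and a change of sign. As $K_t=\bigl(t+(x/|z|)^{2(N-n)}\bigr)\kappa_n$, we obtain the following.

\begin{corollary}\label{cor}
For all $n<N$, the kernel $K_t$ characterizes uniform rectifiability whenever $t<-1$ or $t\ge0$.
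\end{corollary}

This proves the conjecture of \cite{CMT1} for AD-regular measures, and in a larger range. The endpoint $-1$ cannot be included. Theorem~\ref{th1} will be deduced from an estimate of travelling salesman type.

\begin{theorem}\label{th2}
Let $K$ be admissible and let $\mu$ be AD-regular with compact support $E$. Then $E$ is contained in a continuum $\Gamma$ with
$$
\HH(\Gamma)\le C\Bigl(\diam E+\liminf_{\ve\to0}\|T_{K,\ve}1\|^2_{L^2(\mu)}\Bigr),
$$
where $C$ depends only on $n$, $C_K$ and the regularity constant of $\mu$.
\end{theorem}

It has a qualitative consequence for sets which need not be regular.

\begin{theorem}\label{th3}
Let $K$ be admissible and let $E$ be a Borel set with $0<\HH(E)<\infty$. Suppose that $\liminf_{r\to0}r^{-1}\HH(E\cap B(z,r))>0$ for $\HH$-almost all $z\in E$. If $T_K$ is $L^2(\HH\lfloor E)$-bounded, then $E$ is rectifiable.
\end{theorem}

Our last theorem shows that the hypothesis on the zero line is the right one.

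\begin{theorem}\label{th4}
Let $K\not\equiv0$ be odd, homogeneous of degree $-1$ and real analytic off the origin. The following are equivalent:
\begin{enumerate}
\item[$(i)$] $K$ has exactly one zero line;
\item[$(ii)$] $aK$ characterizes uniform rectifiability for every positive even function $a$ which is homogeneous of degree $0$ and real analytic off the origin.
\end{enumerate}
If $(i)$ fails, then for some such $a$ the operator $T_{aK}$ is bounded with respect to an AD-regular measure with purely unrectifiable support.
\end{theorem}

The proof of Theorem~\ref{th2} makes no use of permutations. We count the pieces into which $E$ breaks at each scale. Each piece has a rightmost point, and near this point the sign of $K$ makes $E$ almost vertical, unless $T_K1$ oscillates. The main work is to show that an almost vertical piece stays almost vertical at smaller scales, on a fixed part of its mass. Here we make up for the missing equation by passing to a place where the density is nearly maximal, and hence nearly constant. In the mass parametrization the operator then becomes a monotone operator of fractional $p$-Laplace type, with $p=2n$.

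Several tools are borrowed. Touching the support from a half-plane goes back at least to Vihtil\"a \cite{V}. The almost orthogonality in Lemma~\ref{jump} comes from \cite{NTV,JN2}. The scheme of Lemma~\ref{flat} (test with the height, divide by its size, identify the limit as affine) is that of \cite{OAI}, where the limit equation is linear. The finite differences in Lemma~\ref{liou} follow Brasco and Lindgren \cite{BL}. Lower bounds for singular integrals on flat graphs, like Lemma~\ref{lower}, were introduced by Tolsa \cite{T08} with a different proof.

\medskip

We close with the notation. From now on $K$ is admissible, except in Section~\ref{s7}, and $p:=2n$, $k:=p-1$. By (\ref{adm}),
\begin{gather}
|K|\lesssim\frac{|x|^k}{|z|^p},\qquad |\partial_xK|\lesssim\frac{|x|^{k-1}}{|z|^p},\qquad|\partial_yK|\lesssim\frac{|x|^k}{|z|^{p+1}},\label{K1}\\
xK\approx\frac{x^p}{|z|^p},\qquad\qquad \partial_xK\approx\frac{x^{k-1}}{|z|^p}\quad\text{if }|x|\le c|y|.\label{K2}
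\end{gather}
We put $K(0)=0$. The closed square with centre $z$, sides parallel to the axes and side length $2r$ is $Q=Q(z,r)$, and $r(Q):=r$. Regularity is used in the form
$$
C_0^{-1}r\le\mu(Q(z,r))\le C_0r,\qquad z\in E:=\spt\mu,\quad 0<r\le\diam E.
$$
Constants in $\lesssim$, $\approx$ and $O(\cdot)$ may depend on $n$, $C_K$ and $C_0$. Other dependence is shown by subscripts. Rescaling replaces $K$ by $rK(r\,\cdot)$, which has the same $n$ and $C_K$, so we may normalize lengths freely.

\section{The proof of Theorems~\ref{th1} and~\ref{th2}}

Let $\mu$ be AD-regular with compact support $E$. For a measure $\sigma$ and a Lipschitz function $\psi$ set
$$
\langle T\sigma,\psi\rangle:=\frac12\iint K(z-w)\bigl(\psi(z)-\psi(w)\bigr)\,d\sigma(z)\,d\sigma(w).
$$
The integrand is bounded. Let $\LL(z,r)$ be the class of $r^{-1}$-Lipschitz functions which vanish outside $Q(z,r)$. The oscillation of $T\mu$ at $z$ between the scales $r_1\le r_2$ is
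$$
\omega(z;r_1,r_2):=\inf_{c\in\R}\ \sup_{r_1\le r\le r_2}\ \sup_{\psi\in\LL(z,r)}\ \frac1r\Bigl|\langle T\mu,\psi\rangle-c\int\psi\,d\mu\Bigr|.
$$
It increases with the interval $[r_1,r_2]$, and we let it be $0$ if $r_1>r_2$.

Let $Q=Q(z_0,r)$, where $z_0$ need not lie on $E$, and let $\Lambda\ge1$. The \textit{density} of $Q$ is $\Theta(Q):=\mu(Q)/(2r)\le C_0$. We say that $Q$ is
\begin{itemize}
\item \textit{heavy} if $\Theta(Q)\ge1/(2C_0)$;
\item \textit{$\Lambda$-vertical} if $|\Re(w-z_0)|\le r/\Lambda$ for all $w\in E\cap Q(z_0,\Lambda r)$;
\item \textit{$\Lambda$-anchored} if there is a continuum $\Gamma$ which meets $Q$, has $\HH(\Gamma)\le\Lambda r$, and for which the set
$$
G_Q:=\bigl\{z\in E\cap Q:\ z\in\Gamma\ \text{ or }\ \omega\bigl(z;\dist(z,\Gamma)/\Lambda,\Lambda r\bigr)>1/\Lambda\bigr\}
$$
has measure $\mu(G_Q)\ge r/\Lambda$.
\end{itemize}
Thus a point of $G_Q$ cannot leave $\Gamma$ unless $T\mu$ oscillates. As $\Lambda$ grows, being vertical becomes stronger and being anchored becomes weaker. Enlarging $\Gamma$ only enlarges $G_Q$.

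\begin{proposition}\label{prop}
There is $\Lambda_0=\Lambda_0(n,C_K,C_0)$ such that every heavy $\Lambda_0$-vertical square is $\Lambda_0$-anchored.
\end{proposition}

This is proved in Sections~\ref{s4} and~\ref{s5}. We now show how it is used. Call $Q(z,r)$ an \textit{end} if $z\in E$, $r\le\diam E$, and $\Re w\le\Re z$ for all $w\in E\cap Q(z,r)$.

\begin{lemma}\label{ends}
There is $\Lambda=\Lambda(n,C_K,C_0)$ such that every end is $\Lambda$-anchored.
\end{lemma}

\begin{proof}
Let $Q(0,r)$ be an end and let $M$ be large. Suppose first that $\omega(0;r/M,r/2)>1$. For $w\in Q(0,r/M)$ and $t\ge r/M$ we have $\frac12\LL(0,t)\subset\LL(w,2t)$. Hence $\omega(w;2r/M,r)>1/4$, and we may take $\Gamma=\{0\}$.

Suppose now that $\omega(0;r/M,r/2)\le1$. Let $\phi_t:=(1-\max(|x|,|y|)/t)_+\in\LL(0,t)$, so that $\int\phi_t\,d\mu\approx t$ for $t\le r$. Pairs of points of $Q(0,2t)$ contribute $O(t)$ to $\langle T\mu,\phi_t\rangle$. Using the smoothness of $K$ for the other pairs, we get
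$$
\frac{\langle T\mu,\phi_t\rangle}{\int\phi_t\,d\mu}=\int_{\C\setminus Q(0,2t)}K(-w)\,d\mu(w)+O(1).
$$
Subtract these identities for $t=r/M$ and $t=r/2$. Since $\Re w\le0$ on $E\cap Q(0,r)$, (\ref{K2}) gives
$$
\int_{Q(0,r)\setminus Q(0,2r/M)}\frac{|\Re w|^k}{|w|^p}\,d\mu(w)\lesssim1 .
$$
If $Q(0,t)$ is not $\Lambda_0$-vertical, then there is $w\in E\cap Q(0,\Lambda_0t)$ with $|\Re w|>t/\Lambda_0$. The square $Q(w,t/(2\Lambda_0))$ lies in $Q(0,2\Lambda_0t)\setminus Q(0,t/(3\Lambda_0))$, and the integral over it is at least $c(\Lambda_0)>0$. If $M$ is large, the domain of integration contains many disjoint annuli of this form. So $Q(0,t)$ is $\Lambda_0$-vertical for some $t\in[r/M,r]$. This square is heavy, hence $\Lambda_0$-anchored, and then $Q(0,r)$ is $M\Lambda_0$-anchored.
\end{proof}

We use the dyadic cubes of David and Christ \cite{DS2,Christ}. These form nested partitions $\mathcal D_j$ of $E$, up to a null set. A cube $R\in\mathcal D_j$ has $\diam R\approx\mu(R)\approx\ell(R):=2^{-j}$ and contains the trace on $E$ of a ball of comparable radius centred on $E$.

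\begin{lemma}\label{jump}
Let $\diam E=1$, and suppose that $f\in L^2(\mu)$ and $\langle T\mu,\psi\rangle=\int f\psi\,d\mu$ for all Lipschitz $\psi$. Let $J_\lambda(z)$ be the supremum of the numbers of disjoint intervals $[r_1,r_2]\subset(0,1]$ with $r_2\ge2r_1$ and $\omega(z;r_1,r_2)>\lambda$. Then $\int J_\lambda\,d\mu\lesssim\lambda^{-2}\|f\|^2_{L^2(\mu)}$.
\end{lemma}

\begin{proof}
Let $f_R$ be the mean of $f$ on $R$. Let $b(R)$ be the supremum of $\ell(R)^{-1}|\int(f-f_R)\psi\,d\mu|$ over $\psi\in\LL(z,r)$, $z\in R$ and $\ell(R)/2<r\le\ell(R)$. We claim that
\begin{equation}\label{bessel}
\sum_Rb(R)^2\mu(R)\lesssim\|f\|^2_{L^2(\mu)}.
\end{equation}
Choose one such $\psi_R$ for each $R$. Take a bounded $C/\ell(R)$-Lipschitz function $\phi_R$ which vanishes on $E\setminus R$ and has the same integral as $\psi_R$. Let $c_R$ be its mean on $R$. Then
$$
\int(f-f_R)\psi_R\,d\mu=\int f(\psi_R-\phi_R)\,d\mu+\int f(\phi_R-c_R\chi_R)\,d\mu .
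$$
Let $\{g_R\}$ be either of the two families on the right. These functions are bounded and have mean zero. If $\ell(P)\le\ell(R)$, then $g_R$ is $C/\ell(R)$-Lipschitz on the set where $g_P\ne0$. So $|\int g_Pg_R\,d\mu|\lesssim\ell(P)^2/\ell(R)$, and the integral vanishes unless $\dist(P,R)\lesssim\ell(R)$. Summing over generations gives $\|\sum u_Rg_R\|_{L^2(\mu)}^2\lesssim\sum u_R^2\,\ell(R)$ for all real $u_R$. Now (\ref{bessel}) follows by duality.

We have $\omega(z;r_1,r_2)\lesssim\max b(R)+\max|f_R-f_{R'}|$, where $R$ and $R'$ run over the cubes which contain $z$ and have $r_1\le\ell(\cdot)<2r_2$. Each generation serves at most two of the disjoint intervals. The intervals on which the first term is large are counted by (\ref{bessel}). The others give jumps of size $\gtrsim\lambda$ of the martingale $f_R$. By the martingale jump inequality, the integral of the number of such jumps is $\lesssim\lambda^{-2}\|f\|^2_{L^2(\mu)}$.
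\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
Let $\diam E=1$ and assume that the lower limit is finite. As $K$ is odd, $\int\psi\,T_{K,\ve}1\,d\mu\to\langle T\mu,\psi\rangle$. So a weak limit $f$ of the functions $T_{K,\ve}1$ is as in Lemma~\ref{jump}, and we may take $\|f\|^2_{L^2(\mu)}$ no larger than the lower limit.

We select a family $\mathcal S$ of ends, working through $r=1,\frac12,\frac14,\dots$ in turn. Each selected $Q$ comes with the continuum $\Gamma_Q$ and the set $G_Q$ from Lemma~\ref{ends}. After adding a segment, $\Gamma_Q$ contains the centre of $Q$. At the stage $r$, we keep selecting ends $Q(z,r)$ for which $z$ is at distance more than $3r$ from all the continua chosen so far, until none is left. Each stage is finite.

Suppose that a point $w$ lies in $G_{Q_1},G_{Q_2},\dots$, listed in the order of selection, and let $r_i=r(Q_i)$. Selected squares of equal size are disjoint, so $r_{i+1}\le r_i/2$. By the selection rule $\dist(w,\Gamma_{Q_i})>r_{i+1}$. Hence $\omega(w;r_{i+1}/\Lambda,\Lambda r_i)>1/\Lambda$. Fix $q$ with $2^{q-1}>\Lambda^2$. The intervals $[r_{i+1}/\Lambda,\Lambda r_i]$ with $i=q,2q,\dots$ are disjoint and lie in $(0,1]$. So $w$ belongs to at most $C(1+J_{1/\Lambda}(w))$ of the sets $G_Q$, and
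\begin{equation}\label{pack}
\sum_{Q\in\mathcal S}r(Q)\le\Lambda\sum_{Q\in\mathcal S}\mu(G_Q)\lesssim1+\|f\|^2_{L^2(\mu)}.
\end{equation}

The set $F:=E\cup\bigcup_{Q\in\mathcal S}\Gamma_Q$ is compact. Fix $r=2^{-j}$. Put two points of $F$ in the same class if they are joined by a chain in $F$ with steps at most $4r$. Let $N_j$ be the number of classes, so that $N_0=1$. Each class is compact and meets $E$. Let $z$ be a rightmost point of $E$ in a given class. All of $E\cap Q(z,r)$ lies in that class, so $Q(z,r)$ is an end. By the selection rule, $z$ is within $3r$ of some $\Gamma_Q$ with $r(Q)\ge r$, and the class contains this $\Gamma_Q$. Consequently
$$
N_j\le\#\{Q\in\mathcal S:r(Q)\ge2^{-j}\},\qquad\sum_j2^{-j}N_j\le2\sum_{Q\in\mathcal S}r(Q).
$$
For each $j\ge1$, the classes of level $j$ which lie in a common class of level $j-1$ can be linked by segments of length at most $8\cdot2^{-j}$. Fewer than $N_j$ segments are needed in all. Let $\Gamma$ be the union of $F$ and these segments. It is compact, and any two of its points are joined by chains with arbitrarily small steps. So it is connected. The bound for its length follows from (\ref{pack}) and $\HH(E)\lesssim1$.
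\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}]
Odd kernels with $|\nabla^jK(z)|\lesssim|z|^{-1-j}$ for $j\le2$ give bounded operators on uniformly rectifiable measures \cite{David,T09}. Conversely, let $T_K$ be $L^2(\mu)$-bounded. For every dyadic cube $R$, the measure $\mu\lfloor R$ is AD-regular with uniform constants. By Theorem~\ref{th2}, $R$ lies in a continuum of length $\lesssim\ell(R)$. Such a continuum is the image of $[0,\ell(R)]$ under a Lipschitz map with bounded constant. So $\spt\mu$ has big pieces of Lipschitz images, which is equivalent to uniform rectifiability \cite{DS1,DS2}.
\end{proof}

\section{The proof of Proposition~\ref{prop}}\label{s4}

The analytic core of the paper is the following statement. Given a Borel map $z=x+iy:\R\to\C$, let $\sigma$ be the image of Lebesgue measure under $z$, and set
$$
e(m_0,r):=\inf_{c\in\R}\Bigl(\frac1{r^{p+1}}\int_{m_0-r}^{m_0+r}|x(m)-c|^p\,dm\Bigr)^{1/p}.
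$$

\begin{mainlemma}
For every $C_1\ge1$ there is $\ve=\ve(n,C_K,C_1)>0$ with the following property. Let $0<s\le\ve$, and let $z$ be a Borel map such that $|x|\le\ve s$ on $\R$ and $z(m)=im$ for $|m|>1$. Let $G\subset[-\frac12,\frac12]$ be a measurable set with $|G|\ge\frac12$, and let $\rho:G\to[\rho_0,1]$, where $\rho_0>0$. Then it is impossible that, for all $m_0\in G$ and all $r\ge\rho(m_0)$,
\begin{enumerate}
\item[(H1)] $|z(m)-z(m_0)-i(m-m_0)|\le\ve r$ whenever $|m-m_0|\le r$;
\item[(H2)] $e(m_0,r)\le C_1s$ and $e(m_0,\rho(m_0))\ge s/C_1$;
\item[(H3)] $|\langle T\sigma,\psi\rangle|\le s^pr$ for all $\psi\in\LL(z(m_0),r)$.
\end{enumerate}
\end{mainlemma}

In words, if the density is nearly constant and $T\sigma$ is small, then the slope cannot grow from $\ve s$ to $s$ on a large set. We assume this for now, suppose that Proposition~\ref{prop} is false, and construct such a map.

\subsection*{Choice of a square}
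Let $\Theta_\Lambda$ be the supremum of $\Theta(Q)$ over the heavy $\Lambda$-vertical squares which are not $\Lambda$-anchored, and over all kernels and measures with the given constants. By assumption such squares exist for each $\Lambda$. So $\Theta_\Lambda$ decreases to a limit $\Theta_\infty$.

We choose parameters in the following order. The constant $C_1$ will depend only on $n$ and $C_0$, and $\ve$ is given by the Main Lemma. Take $\gamma\ll\ve^2$, and then $\Lambda_1$ with $\Theta_{\Lambda_1}\le\Theta_\infty+\gamma$. Then take $s$ small, and finally $\Lambda$ large, each in terms of all the earlier parameters.

Pick a heavy $\Lambda$-vertical square $Q$ which is not $\Lambda$-anchored and has $\Theta:=\Theta(Q)\ge\Theta_\infty-\gamma$. We may assume that $Q=Q(0,1)$, so that $\diam E\gtrsim1$. By the choice of $\Lambda_1$,
\begin{equation}\label{max}
\text{every $\Lambda_1$-vertical square of density larger than $\Theta+2\gamma$ is $\Lambda_1$-anchored.}
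\end{equation}

\subsection*{The stopping scale}
For $z\in E\cap Q$ put
\begin{gather*}
e_\mu(z,t):=\inf_{c\in\R}\Bigl(\frac1{t^{p+1}}\int_{Q(z,t)}|\Re w-c|^p\,d\mu(w)\Bigr)^{1/p},\\
\varrho(z):=\inf\{r>0:\ e_\mu(z,t)\le s\text{ for all }t\in[r,\Lambda/2]\}.
\end{gather*}
Since $Q$ is $\Lambda$-vertical, $\varrho(z)\lesssim1/(\Lambda s)$. If $\varrho(z)>0$, then $e_\mu(z,t)>s$ for some $t\in[\varrho(z)/2,\varrho(z)]$, and so
\begin{equation}\label{stop}
e_\mu(z,\varrho(z))\ge s/4 .
\end{equation}
We also have
\begin{equation}\label{thin}
|\Re(w-z)|\lesssim s^{1/2}t\qquad\text{for }w\in E\cap Q(z,t),\quad\varrho(z)\le t\le\Lambda/2.
\end{equation}
For $t\ge1$ this holds because $Q$ is $\Lambda$-vertical. For $t<1$, let $c$ be optimal for $e_\mu(z,2t)$. If $|\Re w-c|\ge2\lambda t$ with $\lambda\le1$, then integration over $Q(w,\lambda t)$ gives $\lambda^{p+1}\lesssim s^p$, and (\ref{thin}) follows. In particular,
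\begin{equation}\label{cone}
|\Re(w-z)|\lesssim s^{1/2}\max\bigl(\varrho(z),|\Im(w-z)|\bigr),\qquad z,w\in E\cap Q.
\end{equation}
Let $\Gamma_0$ be the $1$-Lipschitz graph
$$
x=\inf_{w\in E\cap Q}\bigl(\Re w+|y-\Im w|+\varrho(w)\bigr),\qquad|y|\le1.
$$
By (\ref{cone}), $\dist(z,\Gamma_0)\le\varrho(z)$ for $z\in E\cap Q$. As $Q$ is not $\Lambda$-anchored, the set
$$
Z:=\{z\in E\cap Q:\ \varrho(z)=0\ \text{ or }\ \omega(z;\varrho(z),\Lambda)>1/\Lambda\}
$$
has measure less than $1/\Lambda$.

\subsection*{The density is nearly constant}
Let $\nu$ be the projection of $\mu\lfloor Q$ to the $y$-axis. It has mass $2\Theta$. Write $I(z,r):=[\Im z-r,\Im z+r]\cap[-1,1]$. Call $r$ a \textit{scale of} $z$ if $r>0$ and $\varrho(z)\le r\le2$.

Let $\mathsf{HD}$ be the set of $z\in E\cap Q$ which have a scale $r$ and a closed interval $I\subset I(z,r)$ with
$$
\nu(I)>(\Theta+2\gamma)|I|+\gamma r.
$$
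By (\ref{cone}), the part of $E\cap Q$ which projects into $I$ has width $\lesssim s^{1/2}r$. So $\nu(I)\lesssim|I|+s^{1/2}r$, which forces $|I|\gtrsim\gamma r$. Hence this part lies in the square $P\subset Q(z,r)$ which projects onto $I$ and whose centre has real part $\Re z$. Then $\Theta(P)>\Theta+2\gamma$. By (\ref{thin}) and the smallness of $s$, the square $P$ is $\Lambda_1$-vertical. By (\ref{max}) it is $\Lambda_1$-anchored. Note also that $E\cap P\subset Q$.

By the $5r$-covering lemma, there are finitely many disjoint squares $Q(z_i,r_i)$ as above with $\mu(\mathsf{HD})\lesssim\sum r_i\lesssim1$. Join the continuum of each $P_i$ to $\Gamma_0$ by a segment of length $\lesssim r_i$. We obtain a continuum of length $\lesssim\Lambda_1$. The set $G_Q$ which it defines, with the parameter $\Lambda$, contains the disjoint sets $G_{P_i}$. Since $Q$ is not $\Lambda$-anchored, $\sum\gamma r_i/\Lambda_1\lesssim1/\Lambda$. Thus
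$$
\mu(\mathsf{HD})\lesssim\Lambda_1/(\gamma\Lambda).
$$

Let $\mathsf{LD}$ be the set of $z\in(E\cap Q)\setminus\mathsf{HD}$ which have a scale $r$ with
$$
\nu(I(z,r))<\Theta|I(z,r)|-\gamma^{1/2}r.
$$
By (\ref{cone}) and the covering lemma, there are finitely many disjoint intervals $I(z_i,r_i)$ of this kind with $\mu(\mathsf{LD})\lesssim\sum r_i\le2$. Each component $I$ of their complement in $[-1,1]$ is adjacent to some $I(z_i,r_i)$, and each $i$ occurs at most twice. Since $z_i\notin\mathsf{HD}$, we have $\nu(I)\le(\Theta+2\gamma)|I|+\gamma(r_i+|I|)$. Adding up, $2\Theta\le2\Theta-\gamma^{1/2}\sum r_i+C\gamma$. Therefore $\mu(\mathsf{LD})\lesssim\gamma^{1/2}$.

If $z\notin\mathsf{HD}\cup\mathsf{LD}$ and $r$ is a scale of $z$, then
\begin{equation}\label{dens}
\bigl|\nu(I)-\Theta|I|\bigr|\lesssim\gamma^{1/2}r\qquad\text{for every interval }I\subset I(z,r).
\end{equation}
Indeed, the lower bound follows from the upper bound for the two parts of $I(z,r)\setminus I$. Taking $r=2$ we see that $\nu([-\frac13,\frac13])$ is close to $\frac23\Theta$. So for some $\rho_0>0$ the set
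$$
W:=\bigl\{z\in(E\cap Q)\setminus(Z\cup\mathsf{HD}\cup\mathsf{LD}):\ |\Im z|\le\tfrac13,\ \varrho(z)\ge\rho_0\bigr\}
$$
has $\mu(W)\ge\Theta/2$.

\subsection*{Parametrization by mass}
Cut $Q$ into horizontal strips of height at most $\gamma\rho_0$. A finite Borel measure is the image of Lebesgue measure on an interval under some Borel map. So there is a Borel map $z:[-1,1]\to E\cap Q$ which sends Lebesgue measure to $\Theta^{-1}\mu\lfloor Q$ and visits the strips in increasing order. Put $z(m)=im$ for $|m|>1$. Let
$$
G:=z^{-1}(W),\qquad\rho(m_0):=2\varrho(z(m_0)).
$$
Then $|G|\ge\frac12$ and $|x|\le1/\Lambda\le\ve s$. Fix $m_0\in G$ and write $z_0=z(m_0)$.

The function $y(m)$ is increasing up to an error $\gamma\rho_0$. Hence (\ref{dens}) gives
$$
|y(m)-y(m_0)-(m-m_0)|\lesssim\gamma^{1/2}\max\bigl(\varrho(z_0),|y(m)-y(m_0)|\bigr),\qquad m\in\R.
$$
Together with (\ref{cone}) this proves (H1). Taking $m=2$ shows that $|m_0|\le\frac12$.

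For $\rho(m_0)\le r\le\frac1{10}$, the map $z$ sends $[m_0-r,m_0+r]$ into $E\cap Q(z_0,2r)$, so $e(m_0,r)\lesssim s$. For larger $r$ this follows from $|x|\le1/\Lambda$. The preimage of $Q(z_0,\varrho(z_0))$ lies within $\rho(m_0)$ of $m_0$, so (\ref{stop}) gives the lower bound in (H2).

It remains to check (H3). For $r\ge\frac1{10}$ and $\psi\in\LL(z_0,r)$, the linear growth of $\sigma$ yields
\begin{equation}\label{top}
|\langle T\sigma,\psi\rangle|\lesssim\int_Q\int\frac{\min(|z-w|,1/\Lambda)\min(|z-w|,1)}{|z-w|^2}\,d\sigma(w)\,d\sigma(z)\lesssim\Lambda^{-1/2}.
\end{equation}
On $E\cap Q(0,\frac12)$, the function $\int_{\C\setminus Q}K(\cdot-w)\,d\mu(w)$ is constant up to $O(1/\Lambda)$. Indeed, $Q(0,\Lambda)\setminus Q$ contributes $O(1/\Lambda)$ by verticality, and the rest is handled by the smoothness of $K$. The two rays in $\spt\sigma$ also contribute $O(1/\Lambda)$. Since $z_0\notin Z$, there is thus a constant $c$ with
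$$
\Bigl|\langle T\sigma,\psi\rangle-c\int\psi\,d\sigma\Bigr|\lesssim\frac r\Lambda,\qquad\psi\in\LL(z_0,r),\quad\rho(m_0)\le r\le\tfrac1{10}.
$$
Taking $r=\frac1{10}$ and using (\ref{top}), we get $|c|\lesssim\Lambda^{-1/2}$. So (H3) holds for large $\Lambda$. This contradicts the Main Lemma and proves Proposition~\ref{prop}.

\section{The proof of the Main Lemma}\label{s5}

Double integrals in this section are taken with respect to $dm\,dm'$. Inside them we write
$$
\phi=\phi(m),\qquad\phi^*=\phi(m'),\qquad D\phi=\frac{\phi-\phi^*}{m-m'}.
$$
Let $\Delta_t\phi:=\phi(\cdot+t)-\phi$. On functions of $(m,m')$ the operator $\Delta_t$ shifts both variables, so that $\Delta_tD=D\Delta_t$. With $V(\alpha):=|\alpha|^{p/2-1}\alpha$, we have
\begin{equation}\label{elem}
(\alpha^k-\beta^k)(\alpha-\beta)\approx(|\alpha|+|\beta|)^{p-2}(\alpha-\beta)^2\approx|V(\alpha)-V(\beta)|^2 .
\end{equation}
Constants may now depend on $C_1$ too.

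\subsection*{A Liouville theorem}

\begin{lemma}\label{liou}
Let $a_0\approx1$ be an even measurable function on $\R$. Suppose that
\begin{equation}\label{growth}
\int_{-R}^R|h|^p\lesssim R^{p+1},\qquad\iint_{[-R,R]^2}|Dh|^p\lesssim R^2,\qquad R\ge1.
\end{equation}
Suppose also that for $S\ge4$, $R\ge2S$ and all $\psi\in C_c^\infty(-S,S)$ with mean zero,
\begin{equation}\label{eq}
\Bigl|\iint_{[-R,R]^2}a_0(m-m')(Dh)^kD\psi\Bigr|\lesssim_S\frac1R\int|\psi|(1+|h|)^k.
\end{equation}
Then $h$ is affine.
\end{lemma}

\begin{proof}
By mollification, (\ref{eq}) extends to compactly supported $\psi\in L^p$ with mean zero and $D\psi\in L^p_{\rm loc}(\R^2)$. Fix $t>0$ and put $g:=\Delta_th$ and $h_t:=h+g$. Let $\phi\in L^p$ have compact support and $D\phi\in L^p_{\rm loc}(\R^2)$. Apply (\ref{eq}) to $\psi=\Delta_{-t}\phi$ and translate the variables in the term with $\phi(\cdot-t)$. This shifts the domain of integration, at a cost
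$$
\lesssim_\phi R^{-p}\int_{||m'|-R|\le t}(1+|h_t(m')|)^k\,dm'.
$$
By (\ref{growth}) and averaging in $R$, this cost tends to $0$ along a sequence $R_j\to\infty$. Therefore
\begin{equation}\label{lin}
\lim_{j\to\infty}\iint_{[-R_j,R_j]^2}w\,Dg\,D\phi=0,
\end{equation}
where $w\,Dg=a_0\bigl((Dh_t)^k-(Dh)^k\bigr)$. By (\ref{elem}), $w\approx(|Dh|+|Dh_t|)^{p-2}\gtrsim|Dg|^{p-2}$.

From now on $R\ge\max(1,t)$. For any function $u$, averaging over an intermediate point gives
\begin{equation}\label{besov}
\int_{-R}^R|\Delta_tu|^p\lesssim t^{p-1}\iint_{[-2R,2R]^2}|Du|^p .
\end{equation}
Put $X_t(R):=(R^{-1}\int_{-R}^R|\Delta_th|^p)^{1/p}$. By (\ref{growth}) and (\ref{besov}), the estimate
\begin{equation}\label{boot}
X_t(R)\lesssim t\,(R/t)^\lambda\qquad\text{for all }t>0\text{ and }R\ge\max(1,t)
\end{equation}
holds with $\lambda=\frac12$. We shall improve it to $\lambda=0$.

Assume (\ref{boot}) for some $\lambda\in[0,\frac12]$. Let $\chi$ be an $R^{-1}$-Lipschitz cut-off, equal to $1$ on $[-R,R]$ and to $0$ off $[-2R,2R]$. Let $\Omega_1=[-4R,4R]^2$, and for $j\ge2$ let $\Omega_j=[-2R,2R]\times\{2^jR\le|m'|\le2^{j+1}R\}$. These sets and their reflections in the diagonal cover the support of $D\chi$. On $\Omega_j$ we have $|D\chi|\lesssim(2^jR)^{-1}$, and the mean of $|Dh|^p+|Dh_t|^p$ is $\lesssim1$ by (\ref{growth}). Take $\phi=\chi^2g$ in (\ref{lin}), and use the identity
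$$
Dg\,D(\chi^2g)=|D(\chi g)|^2-gg^*|D\chi|^2 .
$$
H\"older's inequality on each $\Omega_j$ gives
\begin{equation}\label{cacc2}
\iint_{[-R,R]^2}w|Dg|^2\le\iint w|gg^*||D\chi|^2\lesssim\sum_{j\ge1}2^{-j}X_t(4R)X_t(2^{j+1}R)\lesssim t^2(R/t)^{2\lambda}.
\end{equation}
By (\ref{besov}) with $u=g$, we get $R^{-1}\int_{-R}^R|\Delta_t^2h|^p\lesssim t^p(R/t)^{2\lambda-1}$. Since $\Delta_{2t}h=2\Delta_th+\Delta_t^2h$, it follows that
$$
\frac{X_t(R)}t\le\frac{X_{2t}(R)}{2t}+C\Bigl(\frac Rt\Bigr)^{(2\lambda-1)/p}.
$$
Iterate this until $t\approx R$. Starting from $\lambda=\frac12$, we obtain $X_t(R)\lesssim t(1+\log(R/t))$, so (\ref{boot}) holds with $\lambda=\frac14$. Starting from $\lambda=\frac14$, the series converges and we obtain $\lambda=0$.

Now (\ref{cacc2}) shows that $\iint_{\R^2}w|Dg|^2<\infty$. The same use of H\"older's inequality gives $\iint w(g+g^*)^2|D\chi|^2\lesssim t^2$. Take $\phi=\chi g$ in (\ref{lin}). We have $2D\phi=(\chi+\chi^*)Dg+(g+g^*)D\chi$, and $D\chi=0$ on $[-R,R]^2$. So
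$$
\iint_{[-R,R]^2}w|Dg|^2\lesssim t\Bigl(\iint_{\R^2\setminus[-R,R]^2}w|Dg|^2\Bigr)^{1/2}\to0,\qquad R\to\infty.
$$
Thus $\Delta_th$ is constant for every $t$, and $h$ is affine.
\end{proof}

\subsection*{Flatness above the stopping scale}
Suppose from now on that (H1)--(H3) hold. Define the $1$-Lipschitz function
$$
d(m):=\inf_{m_0\in G}\bigl(\rho(m_0)+|m-m_0|\bigr)\ge\rho_0 .
$$
Then $d\le\rho$ on $G$ and $|m|-\frac12\le d(m)\le|m|+\frac32$. Let $m_1\in\R$ and $r\ge d(m_1)$. Choose $m_0\in G$ with $\rho(m_0)+|m_1-m_0|\le2r$, and use the hypotheses at the radius $4r$. We obtain
\begin{gather}
|z(m)-z(m_1)-i(m-m_1)|\lesssim\ve r\quad\text{for }|m-m_1|\le r,\label{a}\\
e(m_1,r)\lesssim s,\qquad|\langle T\sigma,\psi\rangle|\lesssim s^pr\quad\text{for }\psi\in\LL(z(m_1),r).\label{b}
\end{gather}
By (\ref{a}), the points of $z(\R)$ with $|y-y(m_1)|\le r$ have $|x-x(m_1)|\le r/2$. So a test function in (\ref{b}) only needs to be cut off in $y$: a cut-off in $x$ can be added without changing it on $z(\R)$.

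\begin{lemma}\label{flat}
Let $\eta>0$, and let $\ve$ be small enough in terms of $\eta$. For $r\ge d(m_1)$ and $I=[m_1-r,m_1+r]$,
\begin{equation}\label{cacc}
\iint_{I\times I}\frac{|x-x^*|^p}{|z-z^*|^p}\lesssim s^pr^2,
\end{equation}
with a constant independent of $\eta$. Moreover, there is an affine function $L$ with slope $O(s)$ such that
\begin{equation}\label{aff}
\int_I|x-L|^p\le(\eta s)^pr^{p+1}.
\end{equation}
\end{lemma}

\begin{proof}
Normalize so that $m_1=0$, $z(0)=0$ and $r=1$. Then (\ref{a}) and (\ref{b}) hold at all radii $R\ge1$. Write $x=c_0+sh$, where $c_0$ is the mean of $x$ on $[-1,1]$. By (\ref{b}) and telescoping, $\int_{-R}^R|h|^p\lesssim R^{p+1}$ for $R\ge1$.

We first control the tails. Let $\psi$ be a Lipschitz function on $\C$ which, as a function of $m$, vanishes off $[-S,S]$ and has mean zero. Here $S\ge4$. For $|m|\le S$ and $|m'|\ge R\ge2S$, (\ref{K1}) and (\ref{a}) give
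$$
|K(z-z^*)-K(c_0-z^*)|\lesssim s^k\Bigl(\frac{|h|(|h|+|h^*|)^{k-1}}{|m'|^p}+\frac{S(|h|+|h^*|)^k}{|m'|^{p+1}}\Bigr).
$$
The term $K(c_0-z^*)$ does not depend on $m$, so it integrates to zero against $\psi$. Integrating in $m'$ over dyadic intervals, we get
\begin{equation}\label{tail}
\Bigl|2\langle T\sigma,\psi\rangle-\iint_{[-R,R]^2}K(z-z^*)(\psi-\psi^*)\Bigr|\lesssim_S\frac{s^k}R\int|\psi|(1+|h|)^k.
\end{equation}

Let $\chi=\chi(y)$ be a Lipschitz cut-off, equal to $1$ for $|y|\le2$ and to $0$ for $|y|\ge3$. Put $v=h-b$, where the constant $b=O(1)$ makes the mean of $\psi:=v\chi^p$ vanish. As a function of $z$, this $\psi$ has Lipschitz constant $O(1/s)$. So $|\langle T\sigma,\psi\rangle|\lesssim s^k$ by (\ref{b}). By Young's inequality,
$$
(v-v^*)^k(\psi-\psi^*)\ge\tfrac12|v-v^*|^p\max(\chi,\chi^*)^p-C(|v|+|v^*|)^p|\chi-\chi^*|^p .
$$
Since $|\chi-\chi^*|\lesssim|z-z^*|$, the estimate (\ref{tail}) with $S=4$ and $R=8$ yields (\ref{cacc}). Applied at the radius $R\ge1$, it reads
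\begin{equation}\label{caccR}
\iint_{[-R,R]^2}\frac{|h-h^*|^p}{|z-z^*|^p}\lesssim R^2.
\end{equation}

Suppose that (\ref{aff}) fails for some $\eta$ along a sequence of normalized maps $z_j$ and kernels $a_j\kappa_n$ with $\ve_j\to0$. Then $z_j(m)\to im$ locally uniformly. For fixed $\tau>0$ and large $j$, (\ref{caccR}) gives
$$
\iint_{[-R,R]^2\cap\{|m-m'|\le\tau\}}|h_j-h_j^*|^p\lesssim\tau^pR^2 .
$$
So $h_j$ is within $O_R(\tau^{1-1/p})$, in $L^p(-R/2,R/2)$, of its moving average over intervals of length $\tau$. For fixed $\tau$ these averages are bounded and equicontinuous. Hence a subsequence of $h_j$ converges in $L^p_{\rm loc}$ and almost everywhere to some $h$. By Fatou's lemma $h$ satisfies (\ref{growth}). By (\ref{adm}) we may also assume that $a_j\to a$ locally uniformly off the origin. Put $a_0(u):=a(iu)$.

Let $\psi\in C_c^\infty(-S,S)$ have mean zero. Apply (\ref{tail}) to $\psi_j:=\psi(y)-c_j\chi(y)$, where $c_j\to0$ corrects the mean, and divide by $s_j^k$. The first term tends to $0$ by (\ref{b}). On $\{|m-m'|>\tau\}$ the integrand of the second converges in $L^1$ to $a_0(Dh)^kD\psi$. On $\{|m-m'|\le\tau\}$ it is at most $C_\psi|h_j-h_j^*|^k/|z_j-z_j^*|^k$. By (\ref{caccR}) and H\"older's inequality, this part contributes $O_{\psi,R}(\tau^{1/p})$. Therefore $h$ satisfies (\ref{eq}) and is affine by Lemma~\ref{liou}. This is a contradiction. The bound for the slope of $L$ follows from (\ref{b}).
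\end{proof}

\subsection*{The approximating curve}
We shall choose $\tau$ small, then $\eta$ small in terms of $\tau$, and then $\ve\le\eta$ as in Lemma~\ref{flat}. Let $\{I_i\}$ be the maximal dyadic intervals with $20|I_i|\le\inf_{I_i}d$, and let $m_i$ be their centres. On $10I_i$ we have $15|I_i|\le d\le50|I_i|$. Take a smooth partition of unity $\theta_i$, with $\spt\theta_i\subset2I_i$ and $|\theta_i^{(j)}|\lesssim|I_i|^{-j}$ for $j\le3$.

If $2I_i\subset[-2,2]$, let $L_i$ be given by (\ref{aff}) at the point $m_i$ and the radius $100|I_i|$, and let $Y_i(m):=y(m_i)+m-m_i$. Otherwise put $L_i:=0$ and $Y_i(m):=m$. In the latter case $|I_i|\gtrsim1$. Since $|x|\le\ve s$, and $|y(m)-m|\lesssim\ve$ by (H1), these functions approximate $x$ and $y$ equally well. Set
$$
A:=\sum\theta_iL_i,\qquad Y:=\sum\theta_iY_i,\qquad\zeta:=A+iY .
$$
Then $\zeta(m)=im$ off $[-2,2]$. On $2I_i$, neighbouring functions $L_j$ differ by $O(\eta s|I_i|)$ and neighbouring functions $Y_j$ differ by $O(\ve|I_i|)$. Therefore
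\begin{gather}
|A'|+d|A''|+d^2|A'''|\lesssim s,\qquad|Y'-1|+d|Y''|\lesssim\ve,\label{reg}\\
|y-Y|\lesssim\ve d,\qquad\int_{I_i}|x-A|^p\lesssim(\eta s)^p|I_i|^{p+1}.\label{app}
\end{gather}
In particular $\|A\|_p\lesssim\eta s$.

Let $m_0\in G$, $r=\rho(m_0)$ and $I=[m_0-r,m_0+r]$. On $I$ we have $d\le2r$, so $\int_I|x-A|^p\lesssim(\eta s)^pr^{p+1}$. By the lower bound in (H2), $A$ oscillates on $I$ by at least $csr$. Thus the Hardy-Littlewood maximal function of $A'$ is $\gtrsim s$ on $G$, and
\begin{equation}\label{big}
\|A'\|_p\gtrsim s .
\end{equation}

Put $F(m,m'):=(m-m')K(\zeta-\zeta^*)$. For compactly supported Lipschitz functions $\phi$ on $\R$ define
$$
\mathcal B(\phi):=\iint K(\zeta-\zeta^*)(\phi-\phi^*)=\iint F\,D\phi .
$$
With $u=m-m'$ we have $F=F_u(DA,DY)$, where $F_u(\alpha,\beta):=uK(u\alpha+iu\beta)$ is even in $u$. For $|\alpha|\lesssim s$ and $\frac12\le\beta\le2$, (\ref{K1}) and (\ref{K2}) give
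\begin{equation}\label{F}
|F_u|+|\partial_\beta F_u|\lesssim s^k,\qquad\partial_\alpha F_u\approx\alpha^{k-1}.
\end{equation}
By Plancherel's theorem,
\begin{equation}\label{planch}
\int_0^\infty\frac{dt}{t^2}\iint|\Delta_tD\phi|^2=C\|\phi'\|_2^2 .
\end{equation}
Apply this to $A$ and to $Y-m$. By (\ref{F}) it follows that $\int_0^\infty t^{-2}\iint|\Delta_tF|^2\,dt\lesssim s^{2k}$.

Write $\mathcal B(\phi)=\iint F(m,m-u)\,u^{-1}(\phi(m)-\phi(m-u))\,dm\,du$. Take Fourier transforms in $m$ and use the Cauchy-Schwarz inequality with the weight $|\xi|$. Since $\int|1-e^{-iu\xi}|^2u^{-2}du=2\pi|\xi|$, the last bound gives $|\mathcal B(\phi)|\lesssim s^k\|\phi\|_2$. Equivalently,
\begin{equation}\label{L2}
\|f_\zeta\|_2\lesssim s^k,\qquad f_\zeta(m):={\rm p.v.}\int K(\zeta-\zeta^*)\,dm' .
\end{equation}

Our test function is
$$
\psi(m):=\int_0^1\frac{2A(m)-A(m+t)-A(m-t)}{t^2}\,dt .
$$
It vanishes off $[-3,3]$, and $\|\psi\|_2\lesssim\|A'\|_2\lesssim s$. Splitting the integral at $t=d(m)/2$ and using (\ref{reg}), we get $|\psi'|\lesssim s/d$. The next two lemmas contradict each other, and so complete the proof of the Main Lemma.

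\begin{lemma}\label{lower}
If $\eta$ is small enough, then $\mathcal B(\psi)\gtrsim s^p$.
\end{lemma}

\begin{proof}
By translation invariance,
$$
\mathcal B(\psi)=\int_0^1\frac{dt}{t^2}\iint\Delta_tF\;\Delta_tDA .
$$
The operator $\Delta_t$ does not change $u$. So (\ref{F}) and (\ref{elem}) give
$$
\Delta_tF\;\Delta_tDA\ge c\,|\Delta_tV(DA)|^2-Cs^k|\Delta_tDY|\,|\Delta_tDA|.
$$
By (\ref{planch}), the last term contributes at most $Cs^k\|Y'-1\|_2\|A'\|_2\lesssim\ve s^p$. Let $A_u:=\Delta_uA/u$. We conclude that
$$
\mathcal B(\psi)\ge c\,\mathcal E-C\ve s^p,\qquad\mathcal E:=\int_0^1\int_0^1\|\Delta_tV(A_u)\|_2^2\,\frac{dt}{t^2}\,du .
$$
The function $A_{2u}$ is the mean of $A_u$ and $A_u(\cdot+u)$. By Taylor's formula, (\ref{elem}) and the triangle inequality,
$$
\|A_u\|_p^p-\|A_{2u}\|_p^p\lesssim\|\Delta_uV(A_u)\|_2^2\lesssim\frac1u\int_0^u\|\Delta_tV(A_u)\|_2^2\,dt .
$$
Integrate over $0<u<1$ with respect to $du/u$. The left side telescopes, and we obtain $\|A'\|_p^p\lesssim\mathcal E+\|A\|_p^p$. It remains to use (\ref{big}) and $\|A\|_p\lesssim\eta s$.
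\end{proof}

\begin{lemma}\label{upper}
We have $|\mathcal B(\psi)|\lesssim(\tau^{1/p}+C_\tau\eta)\,s^p$.
\end{lemma}

\begin{proof}
Let $\psi_i:=\sup_{2I_i}|\psi|$ and $\psi^\sharp:=\sum\psi_i\chi_{I_i}$. This function vanishes off $[-4,4]$ and is at most $|\psi|+Cs$. So $\|\psi^\sharp\|_2\lesssim s$.

Transfer $\psi$ to the plane by $\Psi(x+iy):=\psi(Y^{-1}(y))$. As a function of $m$, it vanishes off $[-3,3]$. By (\ref{app}), it satisfies $|\Psi|\le\psi^\sharp$ and $|\Psi-\psi|\lesssim\ve s$. The piece $(\psi\theta_i)\circ Y^{-1}$ has Lipschitz constant $\lesssim(\psi_i+s)/|I_i|$ and is supported within $100|I_i|$ of $y(m_i)$. Summing (\ref{b}) over the non-zero pieces, we get
\begin{equation}\label{force}
|\langle T\sigma,\Psi\rangle|\lesssim s^{p+1}.
\end{equation}

Let $\mathcal N:=\{|m-m'|\le\tau\min(d,d^*)\}$. Write $K_z:=K(z-z^*)$ and $K_\zeta:=K(\zeta-\zeta^*)$. Then
$$
2\langle T\sigma,\Psi\rangle-\mathcal B(\psi)=S_1-S_2+S_3+S_4,
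$$
where
\begin{align*}
S_1&=\iint_{\mathcal N}K_z(\Psi-\Psi^*),&S_2&=\iint_{\mathcal N}K_\zeta(\psi-\psi^*),\\
S_3&=\iint_{\mathcal N^c}(K_z-K_\zeta)(\Psi-\Psi^*),&S_4&=2\int(\Psi-\psi)\int_{\{m':(m,m')\notin\mathcal N\}}K_\zeta\,dm'\,dm .
\end{align*}

In $S_1$ and $S_2$ only bounded $m$ occur. For $(m,m')\in\mathcal N$ with $m\in I_i$ we have $|\Psi-\Psi^*|\lesssim s|z-z^*|/|I_i|$. By (\ref{K1}), H\"older's inequality and (\ref{cacc}),
$$
|S_1|\lesssim\sum_i\frac s{|I_i|}\bigl(s^p|I_i|^2\bigr)^{k/p}\bigl(\tau|I_i|^2\bigr)^{1/p}\lesssim\tau^{1/p}s^p .
$$
The integrand of $S_2$ is $O(s^p/d)$, so $|S_2|\lesssim\tau s^p$.

For $S_4$, note that the section of $\mathcal N$ at $m$ contains $\{|u|\le\tau d/2\}$ and lies in $\{|u|\le\tau d\}$. By (\ref{reg}), (\ref{F}) and the evenness of $F_u$, the sum of the values of $K_\zeta$ at $m'=m\pm u$ is $O(s^k/d)$ for such $u$. Also $|K_\zeta|\lesssim s^k/|u|$. So the inner integral in $S_4$ equals $f_\zeta(m)+O(s^k)$. By (\ref{L2}), $|S_4|\lesssim\ve s^p$.

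It remains to estimate $S_3$. Let $\bar d:=d\,\chi_{[-2,2]}$ and write $x-A=s\bar d\,v$, with $v=0$ off $[-2,2]$. By (\ref{app}), the mean of $|v|^p$ on each $I_i$ is $\lesssim\eta^p$. Off $\mathcal N$ we have $|u|\gtrsim\tau(d+d^*)$. Put $U:=1+|v|+|v^*|$. Since $\ve\ll\tau$, the points of the segment from $z-z^*$ to $\zeta-\zeta^*$ have $|\Im|\approx|u|$ and $|\Re|\lesssim_\tau s|u|U$. By (\ref{K1}),
$$
|K_z-K_\zeta|\lesssim_\tau\frac{s^k(\bar d+\bar d^*)}{u^2}\Bigl(U^{k-1}(|v|+|v^*|)+\ve U^k\Bigr).
$$
The last factor has mean $\lesssim\eta$ on each $I_i\times I_j$. On $(I_i\times I_j)\setminus\mathcal N$ we have $|u|\gtrsim_\tau|I_i|+|I_j|+|m_i-m_j|$. Using the symmetry in $m$ and $m'$, we get
\begin{align*}
|S_3|&\lesssim_\tau\eta s^k\sum_{i:\,I_i\cap[-2,2]\ne\varnothing}|I_i|\sum_j\frac{|I_i||I_j|(\psi_i+\psi_j)}{(|I_i|+|I_j|+|m_i-m_j|)^2}\\
&\lesssim\eta s^k\int_{-4}^4M\psi^\sharp\lesssim\eta s^p,
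\end{align*}
where $M$ is the Hardy-Littlewood maximal operator. Together with (\ref{force}) and $s\le\ve\le\eta$, these estimates prove the lemma.
\end{proof}

\section{The proof of Theorem~\ref{th3}}

We extend large parts of $E$ to regular sets, following Pajot \cite{P} and Nazarov, Tolsa and Volberg \cite{NTV2}. Let $\mu=\HH\lfloor E$. The upper density of $\mu$ is finite almost everywhere, and passing to a subset preserves densities almost everywhere on it. So we may assume that $\diam E\le1$ and $\mu(B(z,r))\lesssim r$ for all $z$ and $r$.

Up to a null set, $E$ is a countable union of compact sets $F$ with the following property. There are $c>0$ and a Borel set $F_1$, with $F\subset F_1\subset E$, such that for $0<r\le1$
$$
\mu(B(z,r))\ge cr\quad\text{if }z\in F_1,\qquad\mu(F_1\cap B(z,r))\ge cr\quad\text{if }z\in F.
$$
Fix such an $F$ of positive measure. Constants may now depend on it.

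Choose balls $B_j=B(z_j,r_j)$, with $z_j\in F_1\setminus F$ and $r_j=\dist(z_j,F)/100$, such that the balls $2B_j$ are disjoint and the balls $10B_j$ cover $F_1\setminus F$. Then $\mu(B_j)\approx r_j$. Let $\sigma_j$ be the uniform measure of mass $\mu(B_j)$ on the vertical diameter of $B_j$, and put
$$
\tilde\mu:=\mu\lfloor F+\sum\sigma_j,\qquad F':=F\cup\bigcup B_j .
$$

The measure $\tilde\mu$ is AD-regular. Indeed, among the $B_j$ which meet $B(z,r)$, those with $r_j\le r$ lie in $B(z,3r)$, and the others are bounded in number. This gives the upper bound. If $z\in F$ and $10B_j$ meets $B(z,r)$, then $B_j\subset B(z,2r)$. So $cr\le\mu(F_1\cap B(z,r))\lesssim\tilde\mu(B(z,2r))$. At a point of $\spt\sigma_j$, use $\sigma_j$ itself when $r\le400r_j$, and a nearby point of $F$ otherwise.

Let $T_*\nu(z):=\sup_{\ve>0}|\int_{|z-w|>\ve}K(z-w)\,d\nu(w)|$, and let
$$
\mathcal M(z):=\sum_j\frac{r_j^2}{(r_j+|z-z_j|)^2}.
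$$
For $z\notin2B_j$, replacing $\mu\lfloor B_j$ by $\sigma_j$ changes the integral of $K(z-\cdot)$ by $O(r_j^2/|z-z_j|^2)$. The balls of this kind which are cut by the circle of truncation contribute $O(1)$ in all. Moreover, $\sigma_j$ contributes nothing on its own support, because $K$ vanishes on the vertical line. Hence
$$
T_*\tilde\mu(z)\lesssim1+T_*(\mu\lfloor F')(w)+\mathcal M(w)
$$
if $z=w\in F$, or if $z\in\spt\sigma_j$ and $w\in B_j$.

For measures of linear growth, the $L^2(\mu)$-boundedness of $T_K$ implies that of the maximal truncated operator \cite[Chapter 2]{Tbook}. So $T_*(\mu\lfloor F')\in L^2(\mu)$. Also $\mathcal M\in L^2(\mu)$ by duality. Indeed, $\int\mathcal M|g|\,d\mu\lesssim\sum_j\int_{B_j}Mg\,d\mu$, where the operator $Mg(z)=\sup_rr^{-1}\int_{B(z,r)}|g|\,d\mu$ is bounded on $L^2(\mu)$. Therefore $T_*\tilde\mu\in L^2(\tilde\mu)$. By Theorem~\ref{th2}, $F$ lies in a continuum of finite length and so is rectifiable.

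\section{The proof of Theorem~\ref{th4}}\label{s7}

The implication $(i)\Rightarrow(ii)$ is contained in Theorem~\ref{th1}. For the converse we use a Cantor set in the spirit of \cite{H}.

\begin{lemma}\label{cantor}
Let $K$ be odd, homogeneous of degree $-1$ and $C^1$ off the origin. Suppose that $K$ vanishes on the real axis and that $\int_\R K(x+i)\,dx=0$. Then $T_K$ is $L^2(\mu)$-bounded for some AD-regular $\mu$ with compact purely unrectifiable support.
\end{lemma}

\begin{proof}
We have $|K(z)|\lesssim|y|/|z|^2$, and $K$ has integral zero on every horizontal line. Put
$$
\eta_j=4^{-j-2},\qquad\ell_0=1,\qquad h_j=\eta_j\ell_j,\qquad\ell_{j+1}=\eta_jh_j .
$$
Start from $[0,1]$. Replace each segment $[w,w+\ell_j]$ of generation $j$ by the two rows of segments
$$
[w+2q\ell_{j+1},\,w+(2q+1)\ell_{j+1}]\pm ih_j,\qquad0\le q<\ell_j/(2\ell_{j+1}).
$$
Let $E$ be the limit set. The part of $E$ which descends from a segment of generation $j$ is called a \textit{piece}, and $\mu$ gives it mass $\ell_j$. It lies within vertical distance $2h_j$ of that segment, and at distance at least $\ell_j$ from the rest of $E$. For $\ell_{j+1}\le r\le\ell_j$, a ball of radius $r$ centred on $E$ meets $\approx r/\ell_{j+1}$ pieces of generation $j+1$. So $\mu$ is AD-regular.

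At every point of $E$, the scales $\ell_j$ show that an approximate tangent would have to be horizontal. The scales $4h_j$, where both rows are seen, show that it cannot be. So $E$ is purely unrectifiable.

Let $E_j(z)$ be the piece of generation $j$ which contains $z$, and put
$$
g_j(z):=\int_{E_j(z)\setminus E_{j+1}(z)}K(z-w)\,d\mu(w).
$$
The integral of $|K|$ over the row of $z$ is $\lesssim\eta_{j+1}$, and over the other row it is $\lesssim1$. Replace the other row by one half of the length measure on the segment which it follows. This changes its contribution by $O(\ell_{j+1}/h_j)=O(\eta_j)$. Since the whole line would contribute zero,
$$
|g_j(z)|\lesssim\eta_j+\frac{h_j}{h_j+\delta_j(z)},
$$
where $\delta_j(z)$ is the horizontal distance from $z$ to the endpoints of that segment. So the mean of $g_j^2$ on each piece of generation $j$ is $\lesssim\eta_j$.

Let $B$ be a ball centred on $E$ with radius $r\in[\ell_{j+1},\ell_j)$. Then $E\cap B$ lies in one piece $P$ of generation $j$. The function $T_{K,\ve}\chi_{E\setminus P}$ has oscillation $O(1)$ on $P$. The circle of truncation cuts at most two of the sets $E_i(z)\setminus E_{i+1}(z)$. Hence $|T_{K,\ve}\chi_P|\lesssim1+\sum_{i>j}|g_i|$ on $P$. This has bounded mean on each piece of generation $j+1$, because $\sum\eta_i^{1/2}<\infty$. So it has bounded mean on $B$. Thus $T_{K,\ve}1$ is bounded in ${\rm BMO}(\mu)$ uniformly in $\ve$. For an antisymmetric kernel on a space of homogeneous type, this implies $L^2(\mu)$-boundedness by the $T1$ theorem \cite{Christ}.
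\end{proof}

Now let $K$ have two zero lines. If $K$ had a constant sign on each half-plane bounded by either of them, it would vanish on a sector, contrary to analyticity. So, after a rotation, $K$ vanishes on the real axis and takes both signs on the line $\R+i$.

Let $a$ run over the positive trigonometric polynomials in $2\arg z$. They form a convex set and approximate every positive continuous even function of the direction. The integral $\int_\R(aK)(x+i)\,dx$ converges absolutely and takes both signs as $a$ varies. Hence it vanishes for some $a$. Lemma~\ref{cantor} applied to $aK$ completes the proof of Theorem~\ref{th4}.

\section{Additional remarks}

Lemma~\ref{cantor} applies to the kernels (\ref{Kt}) with $t=-1$, since they vanish on the real axis and are odd in $x$. This recovers the failure found in \cite{H}, and shows that Corollary~\ref{cor} is sharp at $t=-1$ for all $n<N$. After a rotation the lemma also applies to $k_{-1/2}$, because $\int_\R k_t(1+iy)\,dy=\pi(t+\frac12)$.

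Theorem~\ref{th1} covers any smooth odd vector kernel for which some linear combination of the components is admissible in suitable coordinates. An example is the gradient of the anisotropic logarithmic potential $\log\|z\|$, where $\|\cdot\|$ is a norm whose unit circle is real analytic. That circle is strictly convex, so $\partial_x\log\|z\|$ has exactly one zero line.

Finally, we point out the limits of these results. Theorem~\ref{th4} classifies sign patterns. An individual kernel with several zero lines may still characterize uniform rectifiability, as $k_t$ does for $-t_0<t<0$ by Theorem~\ref{thB}. The lower density is used in an essential way in Lemma~\ref{ends} and in (\ref{thin}), and we make no claim about sets whose lower density vanishes.

\begin{thebibliography}{99}

\bibitem{BL} L. Brasco and E. Lindgren, \textit{Higher Sobolev regularity for the fractional $p$-Laplace equation in the superquadratic case}, Adv. Math. 304 (2017), 300--354.

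\bibitem{CLZ} V. Chousionis, S. Li and L. Zhang, \textit{On singular integrals with non-negative kernels in the Heisenberg group}, arXiv:2605.17680.

\bibitem{CMPT} V. Chousionis, J. Mateu, L. Prat and X. Tolsa, \textit{Calder\'on-Zygmund kernels and rectifiability in the plane}, Adv. Math. 231 (2012), 535--568.

\bibitem{Christ} M. Christ, \textit{A $T(b)$ theorem with remarks on analytic capacity and the Cauchy integral}, Colloq. Math. 60/61 (1990), 601--628.

\bibitem{Ch} P. Chunaev, \textit{A new family of singular integral operators whose $L^2$-boundedness implies rectifiability}, J. Geom. Anal. 27 (2017), 2725--2757.

\bibitem{CMT1} P. Chunaev, J. Mateu and X. Tolsa, \textit{Singular integrals unsuitable for the curvature method whose $L^2$-boundedness still implies rectifiability}, arXiv:1607.07663.

\bibitem{CMT2} P. Chunaev, J. Mateu and X. Tolsa, \textit{A family of singular integral operators which control the Cauchy transform}, arXiv:1803.02854.

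\bibitem{David} G. David, \textit{Op\'erateurs int\'egraux singuliers sur certaines courbes du plan complexe}, Ann. Sci. \'Ecole Norm. Sup. 17 (1984), 157--189.

\bibitem{DS1} G. David and S. Semmes, \textit{Singular integrals and rectifiable sets in $\R^n$: Beyond Lipschitz graphs}, Ast\'erisque 193 (1991).

\bibitem{DS2} G. David and S. Semmes, \textit{Analysis of and on uniformly rectifiable sets}, Amer. Math. Soc., 1993.

\bibitem{H} P. Huovinen, \textit{A nicely behaved singular integral on a purely unrectifiable set}, Proc. Amer. Math. Soc. 129 (2001), 3345--3351.

\bibitem{JN} B. Jaye and F. Nazarov, \textit{Three revolutions in the kernel are worse than one}, Int. Math. Res. Not. (2018), 7305--7317.

\bibitem{JN2} B. Jaye and F. Nazarov, \textit{Reflectionless measures and the Mattila-Melnikov-Verdera uniform rectifiability theorem}, arXiv:1307.1156.

\bibitem{MMV} P. Mattila, M. Melnikov and J. Verdera, \textit{The Cauchy integral, analytic capacity, and uniform rectifiability}, Ann. of Math. 144 (1996), 127--136.

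\bibitem{NTV} F. Nazarov, X. Tolsa and A. Volberg, \textit{On the uniform rectifiability of AD-regular measures with bounded Riesz transform operator: the case of codimension 1}, Acta Math. 213 (2014), 237--321.

\bibitem{NTV2} F. Nazarov, X. Tolsa and A. Volberg, \textit{The Riesz transform, rectifiability, and removability for Lipschitz harmonic functions}, Publ. Mat. 58 (2014), 517--532.

\bibitem{OAI} OpenAI, \textit{Riesz transforms and uniform rectifiability in higher codimension}, preprint, September 2026, github.com/openai/math.

\bibitem{P} H. Pajot, \textit{Conditions quantitatives de rectifiabilit\'e}, Bull. Soc. Math. France 125 (1997), 15--53.

\bibitem{T08} X. Tolsa, \textit{Principal values for Riesz transforms and rectifiability}, J. Funct. Anal. 254 (2008), 1811--1863.

\bibitem{T09} X. Tolsa, \textit{Uniform rectifiability, Calder\'on-Zygmund operators with odd kernel, and quasiorthogonality}, Proc. London Math. Soc. 98 (2009), 393--426.

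\bibitem{Tbook} X. Tolsa, \textit{Analytic capacity, the Cauchy transform, and non-homogeneous Calder\'on-Zygmund theory}, Birkh\"auser, 2014.

\bibitem{V} M. Vihtil\"a, \textit{The boundedness of Riesz $s$-transforms of measures in $\R^n$}, Proc. Amer. Math. Soc. 124 (1996), 3797--3804.

\end{thebibliography}
\end{document}
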